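# The $(2,k)$-generation of the 4-dimensional classical groups for every $k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the integers $k$ for which the groups $\mathrm{SL}_4(q)$, $\mathrm{SU}_4(q^2)$, $\mathrm{Sp}_4(q)$ and their projective images are $(2,k)$-generated. When $q\ge4$ we also determine which elements generate these groups together with an involution.

## 1. Introduction

A group is called $(2,k)$-generated when it has a generating pair whose members have orders $2$ and $k$. For a non-soluble group this forces $k$ to be *admissible*, meaning that $k\ge3$ and $k$ is the order of some element.

Let $q=p^a$. Pellegrini, Tamburini Bellani and Vsemirnov [PTV] studied the values $k\mid(q\pm1)$, $k=p$ and $k=2p$. For these values they settled the problem for $\mathrm{SL}_4(q)$, $\mathrm{SU}_4(q^2)$ and their projective images, and for $\mathrm{PSp}_4(q)$ with $q$ odd and $k\neq p$. For the groups $\mathrm{Sp}_4(q)$ themselves, in particular for even $q$, they obtained only negative results on $(2,k)$-generation.

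Here we remove all restrictions on $k$ and $q$. For odd $q$, define $\eta=\pm1$ by $q\equiv\eta\pmod4$. Our results are Theorems 9.1–9.3, and they can be summarized as follows.

- A simple group $\mathrm{PSL}_4(q)$, $\mathrm{PSU}_4(q^2)$ or $\mathrm{PSp}_4(q)$ is $(2,k)$-generated for **every** admissible $k$, apart from the known exceptions with $k\le4$.
- The same holds for $\mathrm{SL}_4(q)$ and $\mathrm{SU}_4(q^2)$.
- For odd $q$, the group $\mathrm{Sp}_4(q)$ is $(2,k)$-generated for every admissible $k$, except precisely when $k\in\{3,4,6\}$, or $k$ divides $2(q-\eta)$ but not $q-\eta$.
- For $q\ge4$, an element generates the simple group together with some involution if and only if its preimages have minimal polynomial of degree at least $3$. In $\mathrm{Sp}_4(2^a)$ the degree must be $4$.

We do not prove the last statement for $q\le3$. The first three cover all $q$.

Section 2 collects consequences of Scott's formula, and Section 3 contains the negative results. For the positive results we fix $y$ and look for $x$ such that $xy$ is conjugate to a prescribed element $z$ lying in very few maximal subgroups. These subgroups are listed in Section 4. The element $x$ is obtained either from a rigid triple or from the character count of Section 5. This is carried out in Sections 6 and 7. Section 8 treats $q\le3$, and the last Section contains the main theorems.

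Liebeck and Shalev [LSh] showed that $\mathrm{PSp}_4(2^a)$ and $\mathrm{PSp}_4(3^a)$ are not $(2,3)$-generated. King [K] showed that the simple ones are $(2,5)$-generated, and treated $k=5,7$ in some small groups. Gerhardt [Ge] and Burness, Gerhardt and Guralnick [BGG] obtained asymptotic results for fixed prime orders, in which quadratic elements appear as an obstruction. The elementwise question was studied by Brenner and Wiegold for $\mathrm{PSL}_2(q)$ and by Evans for the Suzuki groups (see [Ev]).

The use of rigidity and the matrix shapes in Lemma 2.4 come from [PTV]. Lemma 2.3 is Levelt's construction (see [BH]). Combining character sums with elements having few overgroups is the method of [MSW], and the summation over linear characters in Section 5 is in the spirit of [HLR]. Beyond the results quoted, no computer calculation is used.

## 2. Scott's formula and rigidity

Let $\mathbb F$ be the algebraic closure of $\mathbb F_q$. Throughout, $G$ is one of $\mathrm{SL}_4(q)$, $\mathrm{SU}_4(q^2)$, $\mathrm{Sp}_4(q)$, and $Z$ is its centre. Irreducibility is over $\mathbb F$. A matrix is *quadratic* if its minimal polynomial has degree at most $2$, and *cyclic* if its minimal and characteristic polynomials coincide. We list Jordan blocks in the form $(\lambda J_2,\mu,\nu)$.

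In the linear case put $Q=q$ and $F(g)=g^{(q)}$. In the unitary case put $Q=-q$ and $F(g)=(g^{(q)})^{-T}$. Set
$$\Gamma=\mathrm{GL}_4(\mathbb F)^F,\qquad D=\{\alpha\in\mathbb F^*:\alpha^Q=\alpha\},\qquad m=Q^2+Q+1 .$$
The classes of $\Gamma$ correspond bijectively to the Jordan forms which are stable under $\alpha\mapsto\alpha^Q$.

Write $d^X$ for the dimension of the centralizer of $X$ in $\mathrm{Mat}_n(\mathbb F)$.

**Lemma 2.1** ([Sc], [SV]). *If $\langle X,Y\rangle\le \mathrm{GL}_n(\mathbb F)$ is irreducible, then $d^X+d^Y+d^{XY}\le n^2+2$. If equality holds, the pair is rigid: every pair $(X',Y')$ with $X',Y',X'Y'$ similar to $X,Y,XY$ is conjugate to $(X,Y)$.*

For $n=4$ every matrix has $d^X\ge4$, and a quadratic one has $d^X\ge8$. So two quadratic matrices generate a reducible group.

**Lemma 2.2.** *Let $(X,Y)$ be irreducible and rigid, with $n>1$.*

(i) *If the similarity classes of $X,Y,XY$ are $F$-stable, then $(X,Y)$ is conjugate to a pair fixed by $F$.*

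(ii) *If $X,Y\in\mathrm{GL}_n(q)$ and $X,Y,XY$ are similar to their inverses, then $\langle X,Y\rangle$ fixes a non-degenerate form over $\mathbb F_q$ which is symmetric or alternating. It is alternating when $p=2$.*

*Proof.* (i) By rigidity $F(X)=g^{-1}Xg$ and $F(Y)=g^{-1}Yg$ for some $g$. By the Lang–Steinberg theorem $g=h^{-1}F(h)$ for some $h$. Then $F$ fixes $hXh^{-1}$ and $hYh^{-1}$.

(ii) (Compare [PTV, §3].) The pair $(X^{-T},Y^{-T})$ is conjugate to $(X,Y)$, which gives an invariant non-degenerate bilinear form. It is unique up to scalars, so it is symmetric or skew-symmetric and can be taken over $\mathbb F_q$. If $p=2$, the vectors $v\in\mathbb F^n$ with $(v,v)=0$ form a non-zero invariant subspace, hence the whole space. ∎

**Lemma 2.3.** *Let $A,B$ be the companion matrices of coprime monic polynomials $f,g$ of degree $n$ with $f(0)g(0)\ne0$, and put $R=BA^{-1}$. Then $R-I$ has rank $1$, $\det R=g(0)/f(0)$, and $(R,A)$ is irreducible and rigid.*

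*Proof.* The matrices $A$ and $B$ differ in just one column. If $W$ is a proper non-zero invariant subspace, then $R$ is trivial on $W$ or on the quotient by $W$. So $f$ and $g$ have a common factor, a contradiction. Finally $d^R+d^A+d^B=(n-1)^2+1+2n=n^2+2$. ∎

**Lemma 2.4.** *Let $y\in\mathrm{SL}_4(\mathbb F)$ have minimal polynomial of degree $3$. Write its similarity invariants as $t-\alpha$, $(t-\alpha)g(t)$, and let $S$ be the companion matrix of $g$. Let $d=\pm1$, and let $z\in \mathrm{SL}_4(\mathbb F)$ have distinct eigenvalues. There is $R\in\mathrm{Mat}_2(\mathbb F)$ such that, for*
$$x_0=\begin{pmatrix}0&I\\ dI&0\end{pmatrix},\qquad y_0=\begin{pmatrix}\alpha I&R\\0&S\end{pmatrix},$$
*the product $x_0y_0$ is similar to $z$. If $\langle x_0,y_0\rangle$ is irreducible, then $y_0$ is similar to $y$ and the pair is rigid.*

*Proof.* Let $\langle\ ,\ \rangle$ be the polar form of the non-degenerate quadratic form $\det$ on $\mathrm{Mat}_2(\mathbb F)$. The characteristic polynomial of $x_0y_0$ is
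$$\det(t^2I-dtR-d\alpha S)=t^4-d\langle R,I\rangle t^3+(\det R-d\alpha\,\mathrm{Tr}\,S)t^2+\alpha\langle R,S\rangle t+1 .$$
Since $S$ is not scalar, prescribing the coefficients of $t$ and $t^3$ confines $R$ to a coset of the plane $P=\{I,S\}^\perp$. If $\det$ vanished on $P$, we would have $P=P^\perp\ni I$, which is absurd. So $\det$ takes every value on this coset, and $R$ exists.

If the group is irreducible, then $y_0$ is not quadratic. It has the same characteristic polynomial as $y$, and its $\alpha$-eigenspace has dimension at least $2$. Hence it is similar to $y$. Rigidity follows from $8+6+4=18$. ∎

## 3. Negative results

We first recall some facts about $\mathrm{Sp}_4(q)$. An element with minimal polynomial of degree $3$ is, up to sign, an orthogonal sum $I_2\perp S$, where $S\in\mathrm{SL}_2(q)$ is non-scalar and has no eigenvalue $1$. Indeed its similarity invariants are self-reciprocal, and $(J_3,1)$ is not symplectic.

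For even $q$, the graph automorphism $\gamma$ interchanges the semisimple elements of shapes $(1,1,\mu,\mu^{-1})$ and $(\nu,\nu,\nu^{-1},\nu^{-1})$.

For odd $q$, let $\rho:\mathrm{Sp}_4(q)\to\Omega_5(q)$ be the epimorphism with kernel $Z$. If $y$ has eigenvalues $\lambda^{\pm1},\mu^{\pm1}$, then $\rho(y)$ has eigenvalues $1,(\lambda\mu)^{\pm1},(\lambda/\mu)^{\pm1}$. So $x$ is a non-central involution if and only if $-\rho(x)$ is a reflection. Also, $-1$ is an eigenvalue of $\rho(y)$ if and only if $\mathrm{Tr}\,y=0$.

The cyclic elements of $\mathrm{Sp}_4$ are the regular ones. Those of $\mathrm{SO}_5$ are the regular ones without eigenvalue $-1$. Therefore
$$\rho(y)\text{ is cyclic}\iff y\text{ is cyclic and }\mathrm{Tr}\,y\neq0.\tag{1}$$

**Lemma 3.1.** *Let $G=\langle x,y\rangle$ with $x^2\in Z$. Then $y$ is not quadratic. If $G=\mathrm{Sp}_4(q)$ and $x^2=I$, then $y$ is cyclic and, for odd $q$, $\mathrm{Tr}\,y\ne0$.*

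*Proof.* The first claim follows from Lemma 2.1. Let $G=\mathrm{Sp}_4(q)$ and $x^2=I$. If $q$ is even, neither $y$ nor $\gamma(y)$ is quadratic, so $y$ is cyclic. If $q$ is odd, an eigenspace of $\rho(y)$ of dimension at least $2$ would meet the $(-1)$-eigenspace of $\rho(x)$, which is a hyperplane. Since $\Omega_5(q)$ is irreducible, $\rho(y)$ is cyclic, and (1) applies. ∎

**Lemma 3.2.** *Let $q$ be odd. If $k\in\{3,4,6\}$, or if $k$ divides $2(q-\eta)$ but not $q-\eta$, then $\mathrm{Sp}_4(q)$ is not $(2,k)$-generated.*

*Proof.* By Lemma 3.1 it suffices to show that a cyclic element $y$ of order $k$ has trace $0$.

Let $k\in\{3,4,6\}$. If $p\nmid k$, then $y$ has four distinct eigenvalues, all different from $\pm1$. This forces $k=6$ and trace $0$. If $p=3$ divides $k$, then $y=(J_2,-J_2)$, because $J_4$ has order $9$.

In the other case $y$ has an eigenvalue $\lambda$ with $\lambda^{q-\eta}=-1$. Its order is divisible by $8$, and $\lambda^q=-\lambda^\eta$ is also an eigenvalue. So the eigenvalues are $\pm\lambda^{\pm1}$. ∎

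**Lemma 3.3.** (i) *The groups $\mathrm{PSp}_4(2^a)$, $\mathrm{PSp}_4(3^a)$, $\mathrm{SL}_4(2)$, $\mathrm{SU}_4(4)$, $\mathrm{SU}_4(9)$, $\mathrm{PSU}_4(9)$ are not $(2,3)$-generated.*

(ii) *The groups $\mathrm{SL}_4(3)$, $\mathrm{SU}_4(9)$, $\mathrm{PSU}_4(9)$, $\mathrm{Sp}_4(2)$ are not $(2,4)$-generated.*

*Proof.* Except for the last group, this is proved in [PTV, §6]. Suppose that $(x,y)$ is a $(2,4)$-generating pair of $\mathrm{Sp}_4(2)\cong\mathrm{Sym}(6)$.

If $x$ is odd, we may apply an outer automorphism and assume that it is a transposition. By transitivity we may take $y=(1234)(56)$ and $x=(15)$. Both preserve the partition $135\,|\,246$, a contradiction.

If $x$ is even, then $y$ is a $4$-cycle, and transitivity forces $xy$ to be a $6$-cycle. The same must hold for the image of $(x,y)$ under an outer automorphism. But such an automorphism does not preserve the class of $6$-cycles. ∎

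## 4. Conditions under which $\langle x,y\rangle$ lies in a maximal subgroup

Let $G$ be linear or unitary. We say that $z\in G$ has:

- *type* $(4)$ if its eigenvalues are $\zeta,\zeta^Q,\zeta^{Q^2},\zeta^{Q^3}$, with $\zeta$ of order $|Q+1|(q^2+1)$;
- *type* $(3,c)$, where $c\in D$, if its eigenvalues are $\zeta,\zeta^Q,\zeta^{Q^2},c$, with $\zeta^m=c^{-1}$ and $\zeta$ of order $m\cdot\mathrm{ord}(c)$.

Both types exist, the second for every $c\in D$.

**Lemma 4.1.** *Let $M$ be a maximal subgroup of $G$ containing $z$.*

(i) *Let $z$ have type $(3,c)$, with $q\ge4$ or $Q=3$. Then $M$ has a $1$-dimensional composition factor on $\mathbb F^4$, on which $z$ acts as $c$.*

(ii) *Let $z$ have type $(4)$, with $q\ge4$ or $Q\in\{2,3\}$. Then $z$ lies in a reducible subgroup $M_0$ of index at most $2$ in $M$, whose elements have eigenvalues of the form $\alpha,\beta,\alpha^Q,\beta^Q$. The elements of $M\setminus M_0$ interchange two complementary $2$-spaces, so they have eigenvalues of the form $\alpha,-\alpha,\beta,-\beta$.*

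*Proof.* By [BHR, Tables 8.8–8.11], one of the following holds.

(a) $M$ belongs to $\mathcal C_1\cup\mathcal C_2\cup\mathcal C_3$.

(b) $M$ consists of similitudes of a non-degenerate symmetric or alternating form.

(c) Modulo scalars, $M$ is conjugate to a subgroup of $\mathrm{GL}_4(q_0)$ or $\mathrm{GU}_4(q_0^2)$. Here $q_0^2\le q$, and $q_0^3\le q$ if $G$ is unitary.

(d) $M/Z$ embeds in $2^4.\mathrm{Sym}(6)$, $\mathrm{Alt}(7)$ or $\mathrm{PSp}_4(3)$.

The projective order of $z$ is a multiple of $m$ in (i), and equals $|Q+1|(q^2+1)/|Z|$ in (ii). It is at least $13$, which excludes (d). In case (c) it would exceed $q_0^4$, whereas the semisimple elements of the two groups in (c) have smaller order.

Choose a prime $r\ge5$ dividing $m$ in (i), or dividing $q^2+1$ in (ii). The ratio of two eigenvalues of $z$ has order divisible by $r$. The product of two eigenvalues has order divisible by $r$, or equal to $|Q+1|\ge3$. In case (b), the map $\lambda\mapsto\kappa/\lambda$ permutes the four distinct eigenvalues, where $\kappa$ is the multiplier. If it has a fixed point, two eigenvalues are opposite. Otherwise $\kappa^2=\det z=1$, and two eigenvalues have product $\pm1$. So (b) is excluded.

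In case (a) we compare orders. In (i), $r\nmid q(q^4-1)$, so $M$ stabilizes a $1$-space or a $3$-space. The claim follows because $c$ is the only eigenvalue of $z$ in $\mathbb F_{q^2}$. In (ii), $r\nmid q(q^2-1)m$. So either $M$ has shape $\mathrm{SL}_2(q^2).|Q+1|.2$, or $G$ is unitary and $M$ stabilizes a totally isotropic $2$-space. These groups are as described, and $z\in M_0$ by the remark on ratios. ∎

In particular, let $x^2=I$ and let $xy$ have type $(3,c)$. Under the hypotheses of (i),
$$\langle x,y\rangle=G\quad\text{provided that neither $c$ nor $-c$ is an eigenvalue of $y$.}\tag{2}$$
Call $y$ *full* if there is no such $c$, that is, if every element of $D$ is an eigenvalue of $y$ up to sign.

**Lemma 4.2.** *Let $q\ge4$ and let $y\in G$ be full. Then its eigenvalues have neither of the forms in Lemma 4.1(ii). Hence $y$ generates $G$ with any element of type $(4)$.*

*Proof.* Suppose that they have one of these forms. Since $\det y=1$, we have $\alpha\beta=\pm1$ in the second form, and also in the first if $\alpha,\beta\in D$. So, interchanging $\alpha$ and $\beta$ if necessary, the eigenvalues in $D$ are among $\pm\alpha^{\pm1}$. Thus $D\subseteq\{\pm\alpha^{\pm1}\}$. As $1\in D$, this gives $\alpha=\pm1$, contradicting $|D|\ge3$. ∎

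**Lemma 4.3.** *Let $q\ge4$, and let $z\in\mathrm{Sp}_4(q)$ have order $q^2+1$. A maximal subgroup $M$ containing $z$ is $\mathrm{Sp}_2(q^2){:}2$ or, for even $q$, $\mathrm O_4^-(q)$. Moreover $z$ lies in the subgroup $M_0\cong\mathrm{SL}_2(q^2)$ of index $2$. For odd $q$, $M$ is unique, and $\rho(M)$ is the stabilizer of the only $1$-space of $\mathbb F_q^5$ fixed by $\rho(z)$.*

*Proof.* We use [BHR, Tables 8.12–8.14]. The projective order of $z$ is $(q^2+1)/(2,q-1)\ge13$. This excludes:

- the class $\mathcal C_6$ and the covers of $\mathrm{Alt}(6)$, $\mathrm{Sym}(6)$, $\mathrm{Alt}(7)$;
- the subfield subgroups, whose semisimple elements have projective order at most $q+1$;
- $\mathrm{Sz}(q)$, whose elements have order at most $q+\sqrt{2q}+1$.

The other subgroups, apart from those in the statement, have order prime to every odd divisor of $q^2+1$.

For even $q$, $z\in M_0$ because $z$ has odd order. For odd $q$, the elements of $M\setminus M_0$ are similar to their negatives and $z$ is not. In this case $\rho(M)=\Omega_4^-(q).2$ is the stabilizer of a non-singular $1$-space, and $1$ is the only eigenvalue of $\rho(z)$ in $\mathbb F_q$. ∎

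## 5. Counting involutions

In this Section $p$ is odd, $G$ is linear or unitary, and $y\in G$ is cyclic. Let $X$ be the $\Gamma$-class of $x=(1,1,-1,-1)$. By the formula of Frobenius,
$$\#\{x'\in X: x'y\in z^\Gamma\}=\frac{|X|\,|D|}{|C_\Gamma(z)|}\,\Sigma,\qquad \Sigma=\frac1{|D|}\sum_{\chi\in \mathrm{Irr}\,\Gamma}\frac{\chi(x)\chi(y)\overline{\chi(z)}}{\chi(1)} .\tag{3}$$
Changing the sign of some $\chi$ does not affect this sum.

For $w\in\mathrm{Sym}(4)$, identify the maximal torus $T_w$ of $\Gamma$ with $\{(t_1,\dots,t_4):t_{w(i)}=t_i^Q\}$. Let $R_w(\theta)$ be the Deligne–Lusztig characters. By the character formula of [DL],
$$R_w(\theta)(g)=\sum_t\theta(t)\,e_t,\tag{4}$$
where $t$ runs over the elements of $T_w$ with the same eigenvalues as $g$, and $e_t$ is a value of a Green function. If $g$ is cyclic, then $e_t=1$. If $g=x$, the sum is empty unless $w$ is a product of $j\le2$ disjoint transpositions, and then $e_t=(1+Q)^{2-j}(1-Q)^j$.

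By [LSr], every irreducible character of $\Gamma$ is attached to an $F$-stable Levi subgroup $L$, and is a linear combination of characters $R_w(\theta)$ with $T_w\le L$. Up to sign and multiplication by the $|D|$ linear characters of $\Gamma$, those attached to $\mathrm{GL}_4$ and to $\mathrm{GL}_3\times\mathrm{GL}_1$ are
$$\psi_\lambda=\frac1{24}\sum_{w\in \mathrm{Sym}(4)}\chi^\lambda(w)R_w(1),\qquad \psi_{\nu,\beta}=\frac16\sum_{w\in\mathrm{Sym}(3)}\chi^\nu(w)R_w\big(t\mapsto\beta(t_4)\big).$$
Here $\lambda\vdash4$, $\nu\vdash3$, and $\beta\ne1$ is a character of $D$. Put $\ell=(Q+1)(Q^2+1)$ and $b=1+\beta(-1)$. The degrees, and the values given by (4), are as follows.

| | $1$ | $x$ | type $(4)$ | type $(3,c)$ |
|---|---|---|---|---|
| $\psi_4$ | $1$ | $1$ | $1$ | $1$ |
| $\psi_{31}$ | $Qm$ | $2Q+1$ | $-1$ | $0$ |
| $\psi_{22}$ | $Q^2(Q^2+1)$ | $Q^2+1$ | $0$ | $-1$ |
| $\psi_{211}$ | $Q^3m$ | $Q^2+2Q$ | $1$ | $0$ |
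| $\psi_{1111}$ | $Q^6$ | $Q^2$ | $-1$ | $1$ |
| $\psi_{3,\beta}$ | $\ell$ | $b(Q+1)$ | $0$ | $\beta(c)$ |
| $\psi_{21,\beta}$ | $\ell Q(Q+1)$ | $b(Q+1)^2$ | $0$ | $-\beta(c)$ |
| $\psi_{111,\beta}$ | $\ell Q^3$ | $bQ(Q+1)$ | $0$ | $\beta(c)$ |

Let $\Omega$ be the set of orderings of the eigenvalues of $y$. The group $\mathrm{Sym}(4)$ is transitive on $\Omega$ and commutes with the permutation $\sigma:t\mapsto t^Q$. By (4), $\psi_\lambda(y)$ is the trace of $\sigma$ on the multiplicity space of $\chi^\lambda$ in $\mathbb C\Omega$. Hence $|\psi_\lambda(y)|\le\chi^\lambda(1)$. In the same way
$$\psi_{\nu,\beta}(y)=\sum_\alpha\beta(\alpha)\varphi_\nu(\alpha),\qquad \varphi_3(\alpha)=1,\quad|\varphi_{21}(\alpha)|\le2,\quad|\varphi_{111}(\alpha)|\le1 .$$
Here $\alpha$ runs over the distinct eigenvalues of $y$ in $D$, and $\varphi_\nu(\alpha)$ does not depend on $\beta$.

**Lemma 5.1.** *There is $x'\in X$ with $x'y\in z^\Gamma$ in each of the following cases:*

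(i) *$z$ has type $(4)$, and the eigenvalues of $y$ are not of the form $\alpha,\beta,\alpha^Q,\beta^Q$;*

(ii) *$z$ has type $(3,c)$, neither $c$ nor $-c$ is an eigenvalue of $y$, and $q\ge5$ or $Q=3$.*

*Proof.* Only the characters whose Levi subgroup contains a conjugate of $C_\Gamma(z)$ can be non-zero at $z$. The linear characters of $\Gamma$ are trivial on $x,y,z$.

(i) The proper Levi subgroups in question contain only tori $T_w$ with $w$ of cycle type $(4)$ or $(2,2)$. By (4), their characters vanish at $y$. Thus
$$\Sigma=1-\frac{(2Q+1)\psi_{31}(y)}{Qm}+\frac{(Q+2)\psi_{211}(y)}{Q^2m}-\frac{\psi_{1111}(y)}{Q^4}\ \ge\ 1-\frac34-\frac3{20}-\frac1{81}>0 .$$

(ii) The proper Levi subgroups in question are $\mathrm{GL}_3\times\mathrm{GL}_1$ and the torus itself. The characters attached to the torus vanish at $x$. So, for any $z$ of type $(3,c)$,
$$\Sigma=1-\frac{\psi_{22}(y)}{Q^2}+\frac{\psi_{1111}(y)}{Q^4}+\frac1{Q^2+1}\sum_\alpha\kappa(\alpha)\Big(1-\frac{\varphi_{21}(\alpha)}Q+\frac{\varphi_{111}(\alpha)}{Q^2}\Big).\tag{5}$$
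Here $\kappa(\alpha)=\sum_{\beta\ne1}(1+\beta(-1))\beta(\alpha/c)$. This equals $|D|-2$ if $\alpha=\pm c$, and $-2$ otherwise. Under our hypotheses, for $q\ge5$,
$$\Sigma\ge1-\tfrac2{25}-\tfrac1{625}-\tfrac8{26}\big(1+\tfrac25+\tfrac1{25}\big)>0 .$$
For $Q=3$ the sum over $\alpha$ is empty, and $\Sigma\ge1-\frac29-\frac1{81}>0$. ∎

## 6. Generating pairs of the linear and unitary groups

**Proposition 6.1.** *Let $G$ be linear or unitary and let $y\in G$. Suppose that $q\ge4$ and $y$ is not quadratic, or that $G=\mathrm{SL}_4(2)$ and $y$ is cyclic. Then $G=\langle x,y\rangle$ for some involution $x$.*

*Proof.* We may replace $y$ by any $\Gamma$-conjugate.

**Case 1:** $y$ is cyclic and $p$ is odd. If $y$ is not full, apply Lemma 5.1(ii) and (2). If $y$ is full, apply Lemmas 4.2 and 5.1(i).

**Case 2:** $y$ is cyclic and $p=2$. There are at least two classes of type $(4)$, and the eigenvalues of each form a single orbit under $\alpha\mapsto\alpha^Q$. So some $z$ of type $(4)$ has no eigenvalue in common with $y$. By Lemmas 2.3 and 2.2(i), there is a transvection $x\in G$ such that $\langle x,y\rangle$ is irreducible and $xy$ has type $(4)$.

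Suppose that $\langle x,y\rangle\le M$, with $M$ maximal. Then $xy\in M_0$ and $M_0$ is reducible, so $x\notin M_0$. But a transvection cannot interchange two complementary $2$-spaces.

**Case 3:** $y$ has minimal polynomial of degree $3$. In the notation of Lemma 2.4, $\alpha\in D$ and the roots of $g$ lie in $\mathbb F_{q^2}$. If $y$ is full, choose $z$ of type $(4)$. Otherwise choose $z$ of type $(3,c)$, with $c$ as in (2). Take $x_0,y_0$ with $d=1$.

We claim that $\langle x_0,y_0\rangle$ is irreducible. If not, it has a composition factor of dimension $1$ or $2$. On this factor the determinants of $x_0y_0$ and $y_0$ agree up to sign.

Suppose that $y$ is not full. This determinant lies in $\mathbb F_{q^2}$. So on a $1$-dimensional factor $x_0y_0$ would act as $c$, against the choice of $c$. If instead there are two $2$-dimensional factors, one of them gives a determinant $c\zeta^{Q^i}\notin\mathbb F_{q^2}$.

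Suppose that $y$ is full. Then $\alpha$ is not its only eigenvalue in $D$, so all its eigenvalues are in $D$. But a product of one or two eigenvalues of $z$ has order divisible by $q^2+1$ or by $|Q+1|$, so it is not in $D$. The claim is proved.

By Lemmas 2.4 and 2.2(i), there is an involution $x\in G$ with $xy$ similar to $z$. We conclude by (2) or by Lemma 4.2. ∎

## 7. Generating pairs of the symplectic groups

In this Section $G=\mathrm{Sp}_4(q)$, and $z\in G$ has order $q^2+1$ and eigenvalues $\zeta^{\pm1},\zeta^{\pm q}$. We may replace $y$ by its image under any automorphism of $G$.

We use two consequences of [W]. Similar elements of $\mathrm{Sp}_4(q)$ without eigenvalues $\pm1$ are conjugate. For odd $q$, similar cyclic elements of $\mathrm{SO}_5(q)$ are conjugate.

**Proposition 7.1.** *Let $q\ge4$ be even and let $y$ be cyclic. Then $G=\langle x,y\rangle$ for some involution $x$.*

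*Proof.* **Case 1:** $y$ is not unipotent. If $y$ has the eigenvalue $1$, then $y=(\mu,\mu^{-1},J_2)$ and $\gamma(y)=(\nu J_2,\nu^{-1}J_2)$ with $\nu\ne1$. So we may assume that $y$ has no eigenvalue $1$.

The characteristic polynomial of $z$ is irreducible, and there are at least two possibilities for it. Choose it different from that of $y$. By Lemmas 2.3 and 2.2(ii), there is a transvection $x\in G$ with $xy$ similar to $z$.

The group $\mathrm{Sp}_2(q^2){:}2$ contains no transvection. An element $g$ of $\mathrm O_4^-(q)$ lies in $\Omega_4^-(q)$ if and only if $g-I$ has even rank. So $x,y\in\mathrm O_4^-(q)$ would give $y,xy\in\Omega_4^-(q)$ and $x\notin\Omega_4^-(q)$, which is absurd. By Lemma 4.3, $\langle x,y\rangle=G$.

**Case 2:** $y=J_4$. There are two classes of such elements [En]. With respect to a symplectic basis $e_1,e_2,f_1,f_2$, set
$$y_\xi=\begin{pmatrix}1&1&\xi&1\\0&1&0&1\\0&0&1&0\\0&0&1&1\end{pmatrix},\qquad x=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&b&1&0\\b&b'&0&1\end{pmatrix}.$$
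The matrix $y_\xi$ has Jordan form $J_4$. The quadratic forms which polarize to the symplectic form and are fixed by $y_\xi$ are those taking the values $0,1,\xi$ at $e_1,e_2,f_2$. Their Arf invariant is $\xi$. So the class of $y_\xi$ corresponds to the absolute trace of $\xi$.

The characteristic polynomial of $xy_\xi$ is
$$t^4+(b+b')t^3+\xi b^2t^2+(b+b')t+1 .$$
Let $t^4+\alpha t^3+\beta t^2+\alpha t+1$ be that of $z$. Since it is irreducible, so is $T^2+\alpha T+\beta$. Hence $\alpha\beta\ne0$ and $\beta/\alpha^2$ has absolute trace $1$. As $q\ge4$, we may assume $y=y_\xi$ with $\xi\ne0,\beta/\alpha^2$. Put $b=\sqrt{\beta/\xi}$ and $b'=\alpha+b$. Then $bb'\ne0$ and $xy$ is similar to $z$.

Suppose that $\langle x,y\rangle\le M$, with $M$ maximal. Since $M_0\cong\mathrm{SL}_2(q^2)$ has no element of order $4$, both $y$ and $x$ lie outside $M_0$. The involutions of $\mathrm O_4^-(q)\setminus\Omega_4^-(q)$ are transvections, whereas $x-I$ has rank $2$. The involutions of $\mathrm{Sp}_2(q^2){:}2$ outside $M_0$ act as field automorphisms and satisfy $(v,xv)=0$ for all $v$, whereas $(e_2,xe_2)=b'\neq0$. This is a contradiction. ∎

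**Proposition 7.2.** *Let $q$ be odd, and let $y$ be cyclic with $\mathrm{Tr}\,y\ne0$. There is an involution $x$ such that $xy$ has order $q^2+1$ and $\rho(\langle x,y\rangle)$ is irreducible. If $q\ge5$, then $G=\langle x,y\rangle$.*

*Proof.* By (1), $\rho(y)$ is cyclic and has no eigenvalue $-1$. Its eigenvalues either lie in $\mathbb F_{q^2}$ or have order dividing the odd number $(q^2+1)/2$. The eigenvalues of $-\rho(z)$ are $-1$ and four elements of order $q^2+1$. So Lemma 2.3 applies to the characteristic polynomials of $\rho(y)$ and $-\rho(z)$, and $R$ is a reflection.

By Lemma 2.2(ii), $\langle R,A\rangle$ fixes a non-degenerate form, which is symmetric since the dimension is odd. After rescaling the form and conjugating, we may assume that $A,-B\in\mathrm{SO}_5(q)$. They are conjugate to $\rho(y)$ and $\rho(z)$, so they lie in $\Omega_5(q)$, and we may take $A=\rho(y)$.

Then $-R\in\Omega_5(q)$, so $-R=\rho(x)$ for an involution $x$. For one choice of the sign of $x$, the product $xy$ has order $q^2+1$. The last claim follows from Lemma 4.3. ∎

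**Proposition 7.3.** *Let $q\ge5$ be odd and let $y$ have minimal polynomial of degree $3$. Then $G=\langle x,y\rangle$ for some $x$ with $x^2=-I$.*

*Proof.* We may assume $y=I_2\perp S$ as in Section 3. Such an element is determined up to $\mathrm{CSp}_4(q)$-conjugacy by the trace of $S$. Take $x_0,y_0$ as in Lemma 2.4, with $d=-1$ and $\alpha=1$, and put $H=\langle x_0,y_0\rangle$.

There is no $1$-dimensional composition factor, because $\zeta\notin\mathbb F_{q^2}$. Suppose that there are two $2$-dimensional ones. On each, $x_0$ and $y_0$ are non-scalar. So $x_0$ has determinant $1$ on each factor. The minimal polynomial of $y_0$ has $1$ as a simple root, so on each factor $y_0$ has eigenvalues $1$ and $\mu$, with $1\ne\mu\in\mathbb F_{q^2}$. But the product of two eigenvalues of $z$ is $1$ or lies outside $\mathbb F_{q^2}$. Thus $H$ is irreducible.

By Lemma 2.2 we may assume that $H\le\mathrm{SL}_4(q)$ fixes a non-degenerate form. If the form is symmetric, then $H\le\mathrm{SL}_2(\mathbb F)\otimes\mathrm{SL}_2(\mathbb F)$. Having eigenvalues $i,i,-i,-i$ with $i^2=-1$, the element $x_0$ lies in one of the two factors. The projection of $H$ to the other factor is then cyclic modulo $\pm I$, so $H$ is reducible. Hence the form is alternating, and we may assume $H\le G$ and $y_0=y$.

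If $H\le M$ with $M$ maximal, then $y\notin M_0$, since $M_0$ is reducible and contains $x_0y$. So $y$ is similar to $-y$, which is false. ∎

**Proposition 7.4.** *Let $q\ge5$ be odd and let $y$ be cyclic with $\mathrm{Tr}\,y=0$. Then $G=\langle x,y\rangle$ for some $x$ with $x^2=-I$.*

*Proof.* The elements $x$ with $x^2=-I$ form one class $X$, of size $q^3(q^2+1)(q+\eta)$. Fix $z$, let $M$ be its maximal overgroup, and set
$$\mathcal X=\{x\in X:xz\in y^G\}.$$
It suffices to show that $\mathcal X\not\subseteq M$.

By the character table in [Sr], just three irreducible characters are non-zero at both $x$ and $z$. They are the trivial character, the Steinberg character $\mathrm{St}$ of degree $q^4$, and a character $\theta$ of degree $q(q+\eta)^2/2$. (In the notation of [Sr], $\theta$ is $\theta_9$ if $\eta=1$ and $\theta_{10}$ if $\eta=-1$.) Moreover
$$|\theta(z)|=|\mathrm{St}(z)|=1,\qquad|\theta(x)|=q+\eta,\qquad|\mathrm{St}(x)|=q .$$
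Put $C=|C_G(y)|$. Then $|\theta(y)|\le\sqrt C$, and $|\mathrm{St}(y)|\le1$ since $y$ is regular. The formula of Frobenius gives
$$\frac{|\mathcal X|}{q^2+1}\ \ge\ \frac{q^3(q+\eta)-2q^2\sqrt C-(q+\eta)}{C}.$$
If $y=(J_2,-J_2)$, then $C=4q^2$, and the right-hand side exceeds $2$ because $q+\eta\ge6$. Otherwise $y$ is regular semisimple or $y=(iJ_2,-iJ_2)$. Then $C\le(q+1)^2$, and the right-hand side exceeds $4$. So it is enough to prove the next two claims.

*Claim 1. $|\mathcal X\cap M_0|\le2(q^2+1)$, and $\mathcal X\cap M_0$ is empty if $y=(J_2,-J_2)$.*

An element of $M_0=\mathrm{SL}_2(q^2)$ of trace $s$ has characteristic polynomial $(t^2-st+1)(t^2-s^qt+1)$ on $\mathbb F_q^4$. So there are at most two possibilities for the trace $s$ of $xz$, and none if $y=(J_2,-J_2)$.

Write $\mathrm{Mat}_2(q^2)=K\oplus Kj$, where $K=\mathbb F_{q^2}[z]$ and $j$ induces the involutory automorphism of $K$. Let $x=\alpha+\beta j$. The conditions $\mathrm{Tr}\,x=0$ and $\mathrm{Tr}(xz)=s$ determine $\alpha$. Then $\det x=1$ determines the norm of $\beta$, which leaves at most $q^2+1$ choices.

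*Claim 2. $|\mathcal X\cap(M\setminus M_0)|\le2(q^2+1)$.*

Write $\mathbb F_q^5=\langle v\rangle\perp U$, where $\rho(z)v=v$. Identify $U$ with $\mathbb F_{q^4}$, so that $\rho(z)$ acts as multiplication by $\xi=\zeta^{q+1}$. The quadratic form on $U$ is $\phi(u)=\mathrm{tr}(\delta u^{q^2+1})$, where $\delta\in\mathbb F_{q^2}^*$ and $\mathrm{tr}$ is the trace from $\mathbb F_{q^2}$ to $\mathbb F_q$.

For $x\in X\cap(M\setminus M_0)$, the matrix $\rho(x)$ has eigenvalues $1,1,1,-1,-1$ and sends $v$ to $-v$. So it acts on $U$ as the reflection in some vector $u$, and
$$\mathrm{Tr}\,\rho(xz)=-1+\mathrm{Tr}\big(\rho(z)|_U\big)-\frac{\mathrm{tr}\big(\delta u^{q^2+1}(\xi+\xi^{-1})\big)}{\phi(u)} .$$
Prescribing this trace imposes a condition $\mathrm{tr}\big(\delta u^{q^2+1}(\xi+\xi^{-1}-\kappa)\big)=0$, with $\kappa\in\mathbb F_q$ fixed. Since $\xi+\xi^{-1}\notin\mathbb F_q$, this confines $u^{q^2+1}$ to a $1$-dimensional $\mathbb F_q$-subspace. There are thus at most $q^2+1$ choices for $\langle u\rangle$, and each gives two elements $\pm x$. ∎

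## 8. The fields of order 2 and 3

We quote from [PTV, §11] that:

- $\mathrm{SL}_4(3)$ is $(2,k)$-generated for $k=3,6$;
- $\mathrm{PSL}_4(3)$ is $(2,k)$-generated for $k=3,4,6$;
- $\mathrm{PSp}_4(3)$ is $(2,k)$-generated for $k=4,6$;
- $\mathrm{SU}_4(9)$ and $\mathrm{PSU}_4(9)$ are $(2,6)$-generated.

Facts on the individual groups below are from [A]. When $G$ is perfect, multiplying a generator by a central element preserves generation.

**Lemma 8.1.** *Let $q\le3$. Then $G$ and $G/Z$ are $(2,k)$-generated for every admissible $k$ not excluded by Lemmas 3.2 and 3.3.*

*Proof.* **The groups $\mathrm{SL}_4(2)$ and $\mathrm{Sp}_4(2)$.** The first has cyclic matrices of each of the orders $4,5,6,7,15$, so Proposition 6.1 applies. The second is $\mathrm{Sym}(6)$, which is generated by $(12)$ together with $(23456)$ or $(123456)$.

**The groups $\mathrm{Sp}_4(3)$ and $\mathrm{PSp}_4(3)\cong\mathrm{SU}_4(4)$.** We need $k=5,9,10,12,18$ in the first and $k=5,9,12$ in the second. Apply Proposition 7.2 to $y=J_4$ and to $y=(J_2,i,-i)$, whose orders and projective orders are $9$ and $12$. Then $xy$ has order $10$. The maximal subgroups of $\mathrm{PSp}_4(3)$ of order divisible by $5$ are $\mathrm{Sym}(6)$ and $2^4{:}\mathrm{Alt}(5)$. They have no elements of order $9$ or $12$, so $\langle x,y\rangle=G$. The elements $\pm y$ and $\pm xy$ give all the required orders.

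**The group $\mathrm{SL}_4(3)$.** We need $k=5,8,9,10,12,13,18,20,24,26,40$ in $G$, and $k=5,8,9,10,12,13,20$ in $G/Z$. Let $\lambda\in\mathbb F_9$ have order $8$.

Lemma 5.1(ii) and (2) apply to every cyclic $y$ without eigenvalues $\pm1$. This covers the irreducible elements of orders $5,10,20,40$, and the elements $(iJ_2,-iJ_2)$ and $(\lambda J_2,\lambda^3J_2)$ of orders $12$ and $24$. The projective orders so obtained include $5,10,12,20$. The elements $\pm xy$ give $k=13,26$.

Lemmas 5.1(i) and 4.1(ii) apply to $y=(\lambda,\lambda^3,1,-1)$, whose order and projective order are $8$.

Finally let $y=J_4$ be upper triangular, and let $x=\left(\begin{smallmatrix}I&0\\B&-I\end{smallmatrix}\right)$. The characteristic polynomial of $xy$ is
$$(1-t^2)^2+t\,(1+t,\ -1)\,B\,(-1,\ 1-t)^T .$$
As $B$ varies, this runs over all monic quartics with constant term $1$. Choose $B$ so that $xy$ has type $(4)$. Its maximal overgroups $\mathrm{SL}_2(9).4.2$ have no element of order $9$. This gives $k=9,18$.

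**The group $\mathrm{SU}_4(9)$.** We need $k=5,7,8,9,12$ in $G/Z$. In $G$ we need these values and also $10,14,18,20,28,36$, which follow from $k=5,7,9$ on multiplying by scalars.

Let $y$ be cyclic. The elements of projective order $7$ form eight $\Gamma$-classes, two of type $(3,c)$ for each $c\in D$. When we add (5) over these classes, the terms involving $\kappa$ cancel. Here $|X|=5670$ and $|C_\Gamma(z)|=112$. So, by (3), the images $\bar x$ of the elements of $X$ include
$$N=810\Big(1-\frac{\psi_{22}(y)}9+\frac{\psi_{1111}(y)}{81}\Big)\ge620$$
involutions for which $\bar x\bar y$ has order $7$. The maximal subgroups of $G/Z$ of order divisible by $7$ are $\mathrm{PSL}_3(4)$ (two classes), $\mathrm{Alt}(7)$ (four classes), and the stabilizers $\mathrm{PSU}_3(9)$ of non-isotropic points.

Take $y=(\lambda,-\lambda,1,-\lambda^{-2})$, $J_4$ or $(J_2,i,-i)$. The orders and projective orders are $8$, $9$, $12$. No such order occurs in $\mathrm{PSL}_3(4)$ or $\mathrm{Alt}(7)$. Moreover $y$ fixes at most four points, and $\mathrm{PSU}_3(9)$ has $63$ involutions. Since $4\cdot63<N$, some $x$ generates $G$ with $y$. This gives $k=8,9,12$, and a scalar multiple of $xy$ gives $k=7$.

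Now let $y$ have order $5$. Then $\psi_{22}(y)=0$ and $\psi_{1111}(y)=-1$, so $N=800$. The normalizer of a Sylow $5$-subgroup has order $20$ in $G/Z$, $10$ in $\mathrm{PSL}_3(4)$, and $20$ in $\mathrm{Alt}(7)$. So $\bar y$ lies in four of the subgroups $\mathrm{PSL}_3(4)$, in four of the subgroups $\mathrm{Alt}(7)$, and in no $\mathrm{PSU}_3(9)$.

The group $\mathrm{Alt}(7)$ has $105$ involutions. Every non-trivial irreducible character of $\mathrm{PSL}_3(4)$ has defect zero for $2$, $5$ or $7$. By the formula of Frobenius, exactly $2\cdot315/7=90$ of its involutions have a product of order $7$ with $\bar y$. Since $4\cdot105+4\cdot90=780<800$, we obtain $k=5$. ∎

## 9. Positive results

**Theorem 9.1.** *Let $q\ge4$ and $y\in G$.*

(i) *Let $G=\mathrm{SL}_4(q)$ or $\mathrm{SU}_4(q^2)$. Then $G=\langle x,y\rangle$ for some involution $x$ if and only if $y$ is not quadratic. The same condition is necessary and sufficient if we require only $x^2\in Z$.*

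(ii) *Let $G=\mathrm{Sp}_4(q)$ with $q$ odd. Then $G=\langle x,y\rangle$ for some $x$ with $x^2\in Z$ if and only if $y$ is not quadratic. One can take $x$ to be an involution if and only if $y$ is cyclic and $\mathrm{Tr}\,y\ne0$.*

(iii) *Let $G=\mathrm{Sp}_4(q)$ with $q$ even. Then $G=\langle x,y\rangle$ for some involution $x$ if and only if $y$ is cyclic.*

*Proof.* Combine Lemma 3.1 with Propositions 6.1 and 7.1–7.4. ∎

**Theorem 9.2.** *Let $\bar G$ be $\mathrm{PSL}_4(q)$, $\mathrm{PSU}_4(q^2)$ or $\mathrm{PSp}_4(q)$, and let $k\ge3$ be the order of an element of $\bar G$. Then $\bar G$ is $(2,k)$-generated, except precisely when:*

- *$k=3$ and $\bar G$ is $\mathrm{PSp}_4(2^a)$, $\mathrm{PSp}_4(3^a)$, $\mathrm{PSL}_4(2)$, $\mathrm{PSU}_4(4)$ or $\mathrm{PSU}_4(9)$;*
- *$k=4$ and $\bar G$ is $\mathrm{PSU}_4(9)$ or the non-simple group $\mathrm{Sp}_4(2)$.*

*Proof.* By Lemmas 3.3 and 8.1 we may assume $q\ge4$. We must find an element of projective order $k$ as in Theorem 9.1. If $k\mid(q\pm1)$, let $\epsilon\in\mathbb F^*$ have order $k$.

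Let $G=\mathrm{Sp}_4(q)$ with $q$ even, and $k\ge4$. A non-cyclic element has order $2$ or order dividing $q\pm1$. So either every element of order $k$ is cyclic, or $k\mid(q\pm1)$ and $k\ge5$. In the latter case $(\epsilon,\epsilon^{-1},\epsilon^2,\epsilon^{-2})$ is cyclic.

For the other groups, suppose that $y$ is quadratic and has projective order $k$. If $y$ is not semisimple, then $k=p$. If $y$ is semisimple, its two eigenvalues are fixed or interchanged by $\alpha\mapsto\alpha^Q$ (with $Q=q$ in the symplectic case). So their ratio has order $k\mid(q\pm1)$.

For $k\mid(q\pm1)$ we replace $y$ by $(1,1,\epsilon,\epsilon^{-1})$. For $k=p$ we use $(J_3,1)$ in the linear and unitary groups. In the symplectic groups we use $J_4$, which has order $p$ when $p\ge5$. None of these is quadratic. The only case left is $k=p=3$ in $\mathrm{PSp}_4(q)$, which is an exception. ∎

**Theorem 9.3.** *Let $k\ge3$ be the order of an element of $G$.*

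(i) *If $G=\mathrm{SL}_4(q)$ or $\mathrm{SU}_4(q^2)$, then $G$ is $(2,k)$-generated, except precisely when $k=3$ and $G$ is $\mathrm{SL}_4(2)$, $\mathrm{SU}_4(4)$ or $\mathrm{SU}_4(9)$, or when $k=4$ and $G$ is $\mathrm{SL}_4(3)$ or $\mathrm{SU}_4(9)$.*

(ii) *If $G=\mathrm{Sp}_4(q)$ with $q$ odd, then $G$ is $(2,k)$-generated, except precisely when $k\in\{3,4,6\}$, or $k$ divides $2(q-\eta)$ but not $q-\eta$.*

*Proof.* By Lemmas 3.2, 3.3 and 8.1 we may assume that $q\ge4$ and that $k$ is not an exception.

(i) Suppose that $y$ is quadratic of order $k$. We replace it by a non-quadratic element of the same order.

If $y$ is not semisimple, then $p$ is odd and $y=\alpha u$, with $\alpha I\in Z$ and $u$ of order $p$. We use $(\alpha J_3,\alpha)$. If $k\mid(q\pm1)$, we use $(1,1,\epsilon,\epsilon^{-1})$. Otherwise $y=(\alpha,\alpha,\alpha^Q,\alpha^Q)$ with $\alpha\notin D$ and $\alpha^{Q+1}=-1\ne1$. We use $(\alpha,\alpha^Q,1,-1)$.

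(ii) We need a cyclic element of order $k$ with non-zero trace. Every other element of $G$ has order $p$, $2p$ or $4p$, or order dividing $2(q-1)$ or $2(q+1)$. So only these values of $k$ require attention.

- If $k=p$ or $2p$, then $p\ge5$, and we use $\pm J_4$.
- If $k=4p$, we use $(J_2,i,-i)$.
- If $k\mid(q\pm1)$, we use $(\epsilon,\epsilon^{-1},\epsilon^2,\epsilon^{-2})$. It is cyclic with non-zero trace because $k\notin\{3,4,6\}$.
- In the remaining case $k$ divides $2(q+\eta)$ but not $q+\eta$. So $k=4k'$, with $k'\ge3$ an odd divisor of $q+\eta$. We use $(i,-i,\mu,\mu^{-1})$ with $\mu$ of order $k'$.

In all cases Theorem 9.1 applies. ∎
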